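\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,mathrsfs,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bq}{\mathbf q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\Hom}{Hom}
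\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ku}{Ku}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\numberwithin{equation}{section}

\title[Point corrections in every degree on $V_5$]{Point Corrections in Every Degree on the Quintic del Pezzo Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be the quintic del Pezzo threefold. For each $d\ge5$ we study the outer Bridgeland moduli space $M_d$ of curves of degree $d$ whose genus is one below the maximum. Fu showed that $M_5$ is reduced with two normal components. We determine the irreducible components of every $M_d$, and we give local equations at all strictly polystable points. There are two, three or four components. The space is reduced if and only if $d\le9$ or $5\mid d$, and it is reduced with two normal components if and only if $5\mid d$. For $d=5k\ge10$ both components are smooth.

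For the class of rational curves of degree $d$, the largest point correction has length $\lfloor1+d(d-5)/10\rfloor$. The moduli space of this class is reduced with three components in degree six, and it is nonreduced in every degree $d\ge11$.
\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be a curve of the largest possible genus for its degree on the quintic del Pezzo threefold $X=V_5$. If $D$ has the same degree and genus one less, then $I_D[1]$ and $I_E[1]\oplus\OO_p$ are numerically equivalent. Both define points of a Bridgeland moduli space on the wall between ideal sheaves and stable pairs; see \cite{JLMM,PaT} for the general theory of this wall. In degree five, $D$ is rational and $E$ is a linear section. For that case Fu \cite{Fu} proved that the moduli space is reduced and is the union of a normal tenfold and the smooth thirteenfold $X\times\Gr(2,7)$, and he computed their intersection. Wall exclusion, the corrected factors and the moduli geometry in degrees $d>5$ were left open \cite[Section~10]{Fu}.

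We treat all degrees. The two-component picture persists when $d$ is divisible by five and fails in every other degree.

\smallskip\noindent\textbf{The threshold moduli spaces.}
The ground field is $\CC$, and $H$ is the hyperplane class. We abbreviate $r+cH+qH^2+eH^3$ to $(r,c,q,e)$. A \emph{curve} is a Cohen--Macaulay subscheme of pure dimension one, and its genus is $1-\chi(\OO)$. Put
\[
v_d=\Bigl(1,0,-\frac d5,\frac{d-1}5\Bigr),\qquad
G(d)=\Bigl\lfloor1+\frac{d(d-5)}{10}\Bigr\rfloor .
\]
An ideal sheaf of degree $d$ and genus $g$ has class $v_d+g\pt$, and we shall see that the maximal genus is $G(d)$. As in \cite{Fu}, fix an outer parameter
\[
\sigma=\sigma_{\sqrt{b^2-2d/5},\,-b,\,s},\qquad b>\tfrac12+\tfrac d5,\quad s>0,\quad b,s\in\mathbb Q .
\]
Our object is the good moduli space
\[
M_d=M_\sigma\bigl(-v_d-(G(d)-1)\pt\bigr).
\]
In particular $M_5=M_\sigma(-v_5)$ is the space studied by Fu, and $M_6=M_\sigma(-v_6)$. Let $\cH_d$ be the Hilbert scheme of subschemes of degree $d$ and genus $G(d)$. Let $R_d\subset M_d$ be the reduced closure of the stable locus.

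\begin{mainresult}\label{thm:A}
Let $d\ge5$.
\begin{enumerate}
\item The scheme $\cH_d$ is smooth and irreducible, of dimension $10$ for $d=5$ and $d+G(d)+5$ for $d\ge6$. The map
\[
C_d:=X\times\cH_d\longrightarrow M_d,\qquad(p,E)\longmapsto[I_E[1]\oplus\OO_p],
\]
is a closed immersion onto an irreducible component. Its complement is the stable locus.
\item $R_d$ has pure dimension $2d$ for $d\le9$ and $d+G(d)+4$ for $d\ge10$. The number of irreducible components of $M_d$ is four if $d=11$, three if $d\equiv\pm1\pmod5$ and $d\ne9,11$, and two otherwise.
\item $M_d$ is reduced if and only if $d\le9$ or $5\mid d$.
\item If $d=5k\ge10$, then $R_d$ is smooth. The scheme $R_d\times_{M_d}C_d$ is the smooth variety of pairs $(p,E)$ such that $p\in E$ and the hyperplane section containing $E$ is singular at $p$. At such a pair the completed local ring of $M_d$ is
\[
\CC[[z_1,\dots,z_N,t]]/(tz_1,\dots,tz_5),\qquad N=\dim C_d .
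\]
\item If $d\le9$, the points of $R_d\cap C_d$ are the pairs with $p\in\Sing E$. For $d=7,8,9$ the component $R_d$ is not normal.
\end{enumerate}
\end{mainresult}

Together with the normality of $R_5$ \cite{Fu}, this shows that $M_d$ is reduced with exactly two components, both normal, if and only if $5\mid d$. The first cases are as follows.
\begin{center}
\begin{tabular}{lccccccccccc}
\toprule
$d$&5&6&7&8&9&10&11&12&13&14&15\\
\midrule
$\dim C_d$&13&15&17&19&21&24&26&29&32&35&39\\
$\dim R_d$&10&12&14&16&18&20&22&25&28&31&35\\
components&2&3&2&2&2&2&4&2&2&3&2\\
reduced&yes&yes&yes&yes&yes&yes&no&no&no&no&yes\\
\bottomrule
\end{tabular}
\end{center}
The general members of the two components of $R_6$ are a smooth rational sextic and the disjoint union of an elliptic quintic with a line.

\smallskip\noindent\textbf{Equations along the corrected component.}
Let $c=(p,E)\in C_d$ and $S_c=\widehat\OO_{C_d,c}$. Let $n+1$ be the minimal number of generators of $I_{E,p}$; it will turn out that $n\le2$. Choose an $(n+1)\times n$ Hilbert--Burch matrix $\phi$ of the universal curve, and expand it in coordinates centered at the moving point:
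\[
\phi=\phi_0+\phi_1x_1+\phi_2x_2+\phi_3x_3+\cdots .
\]
The matrices $\phi_i$ have entries in $S_c$.

\begin{mainresult}\label{thm:B}
Let $\bq$ be an $n\times(n+1)$ matrix of variables. There are matrices $\Phi_i\equiv\phi_i\pmod{\bq}$ and an isomorphism
\[
\widehat\OO_{M_d,c}\simeq S_c[[\bq]]\big/\bigl(I_2(\bq),\ \Phi_0\bq,\ \bq\Phi_0,\ \tr(\Phi_i\bq)\ (1\le i\le3),\ \lambda\bq\tau\bigr)
\]
under which $C_d$ is given by $\bq=0$. The equations $\lambda\bq\tau$ are absent for $d\le9$. For $d\ge10$, the column $\tau$ modulo $\bq$ expresses the equation of the hyperplane containing the universal curve in terms of the local generators of its ideal. The value of the matrix $\lambda$ at $c$ is the transpose of the evaluation map $H^0(\omega_E(-1))\to\omega_E(-1)\otimes\CC(p)$.
\end{mainresult}

\smallskip\noindent\textbf{The rational classes.}
For $v_d$ itself we obtain the following.

\begin{mainresult}\label{thm:C}
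Let $d\ge5$.
\begin{enumerate}
\item For the truncated class $(1,0,-d/5)$, no actual tilt wall in $\beta<0$ is larger than the numerical wall defined by $\OO_X(-1)$.
\item Every $\sigma$-semistable object of class $-v_d$ is an extension of a sheaf of finite length $m$ by a shifted ideal sheaf. The lengths that occur are exactly $0\le m\le G(d)$.
\item $M_\sigma(-v_d)$ is nonreduced for every $d\ge11$.
\end{enumerate}
\end{mainresult}

Several ingredients have predecessors. Our proof of the genus bound follows the method of Macr\`i--Schmidt \cite{MS}; bounds in large degree on more general threefolds are in \cite{Liu,DRS}. Vassiliev \cite[Theorem~1.2]{Vas} described the moduli of sheaves on hyperplane sections of $X$ with maximal $\ch_3$. We also need the next value of $\ch_3$, one case of which is the class of Altavilla--Petkovi\'c--Rota \cite{APR}. Discarding families of less than the expected dimension is the approach taken for quartics in \cite{CKK}. The use of an equivariant deformation ring, and Theorem~\ref{thm:B} for $d=5$, are due to Fu, whose proof uses $A_\infty$ structures. Mukai--Nasu \cite{MN} found generically nonreduced components of Hilbert schemes of smooth curves on many uniruled threefolds. The nilpotents found here are of a different kind: they occur at embedded points along $C_d$.

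\smallskip\noindent\textbf{Proof of the main results.}
Sections~\ref{sec:walls} and~\ref{sec:genus} bound the walls and the genus. They show that, outside a short list of degrees, all the curves in question lie in hyperplanes. Sections~\ref{sec:sheaves} and~\ref{sec:stable} classify these curves and the exceptions, which gives the components. In Section~\ref{sec:local} we read Theorem~\ref{thm:B} off a normal form for the universal complex near $p$. Section~\ref{sec:reduced} proves reducedness for $d\le9$ by showing that the ideal of $C_d$ is a Cohen--Macaulay module. Section~\ref{sec:nodal} obtains both nonnormality and nonreducedness from curves through the node of a hyperplane section.

\section{Outer walls and closed points}\label{sec:walls}
We use the conventions of \cite[Section~2]{Fu}. Thus $(r,c^\beta,q^\beta,e^\beta)=e^{-\beta H}\ch$, the tilt slope is $\nu_{\alpha,\beta}=(q^\beta-\alpha^2r/2)/c^\beta$, and $\chi=r+\frac83c+5q+5e$. A tilt-semistable object satisfies $c^2\ge2rq$, and by \cite{BMT,Li}
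\begin{equation}\label{eq:BMT}
e^\beta\le\frac{\alpha^2}6c^\beta\qquad\text{if }\nu_{\alpha,\beta}=0 .
\end{equation}
For the structure of tilt walls and the limit $\alpha\to\infty$ we refer to \cite[Section~3]{Schmidt}. The proper good moduli spaces exist by \cite{PT,AHLH}.

The numerical walls for $(1,0,-d/5)$ in $\beta<0$ are the nested semicircles with center $-B$ and radius $\rho=\sqrt{B^2-2d/5}$. The slope vanishes at their tops. The wall of $\OO_X(-1)$ has $B=\frac12+\frac d5$. Put
\[
B_0=\sqrt{9d/20}\quad(d\le20),\qquad B_0=1+d/10\quad(d\ge20).
\]

\begin{lemma}\label{lem:walls}
Let $d\ge1$. Consider an actual wall with $B>B_0$, and let $(r,-k,q)$ be the truncated class of a term of positive rank in a sequence defining it. Then $r=k=1$, $d\ge6$, and $B=q+\frac d5\le\frac12+\frac d5$.
\end{lemma}
\begin{proof}
Along the wall we have $0<-k-\beta r<-\beta$. At its endpoints this gives
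\[
(r-1)(B+\rho)\le k\le r(B-\rho),
\]
so $(2r-1)\rho\le B$. If $r\ge2$, then $B^2\le9d/20\le B_0^2$. Hence $r=1$, and $0<k\le B-\rho<\sqrt{2d/5}$. The wall equation and $q\le k^2/2$ give
\[
B=\frac{q+d/5}k\le\frac k2+\frac d{5k},
\]
and the right side decreases in this range of $k$. If $k\ge2$, then $d>10$ and $B\le1+d/10\le B_0$. So $k=1$ and $d\ge3$. Finally,
\begin{equation}\label{eq:compare}
\Bigl(\frac12+\frac d5\Bigr)^2-\frac{9d}{20}=\frac{(4d-5)(d-5)}{100}
\end{equation}
excludes $d=3,4,5$.
\end{proof}

For $d\ge5$ we have $B_0\le\frac12+\frac d5$, using \eqref{eq:compare}. This proves Theorem~\ref{thm:C}(i).

\begin{proposition}\label{prop:points}
Let $d\ge5$ and $j\in\mathbb Z$. The $\sigma$-semistable objects of class $-v_d-j\pt$ are the extensions of a sheaf of length $m\ge0$ by $I_Z[1]$, where $Z$ is a one-dimensional subscheme of degree $d$ and genus $j+m$. The polystable ones are the objects $I_D[1]\oplus\OO_{p_1}\oplus\dots\oplus\OO_{p_m}$ with $D$ a curve of degree $d$ and genus $j+m$.
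\end{proposition}
\begin{proof}
By \cite[Lemma~2.1]{Fu}, whose proof does not involve $\ch_3$, the semistable objects are the extensions of a finite-length sheaf by $F[1]$, with $F$ tilt-semistable of slope zero. No wall separates the outer point from $\alpha\gg0$. So these $F$ are exactly the ideal sheaves, and they are tilt-stable. If $D\subset Z$ is the largest curve, then $I_Z[1]$ is an extension of $I_D[1]$ by $I_D/I_Z$. Since $\Ext^1(\OO_p,I_D)=0$ for all $p$, the object $I_D[1]$ is stable by \cite[Lemma~2.2]{Fu}.
\end{proof}

\section{The genus bound}\label{sec:genus}
Every $S\in|H|$ is an integral Gorenstein surface with $\omega_S=\OO_S(-1)$. A \emph{surface sheaf} is a torsion-free sheaf $T$ of rank one on such an $S$, regarded as a sheaf on $X$. Its \emph{degree} is $a=\chi(T)-\chi(T(-1))$. For such a sheaf, and for a one-dimensional subscheme $Z$ of degree $d$ and genus $g$, put
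\[
\eps(T)=1+\frac{a(a+5)}{10}-\chi(T),\qquad \eps(Z)=1+\frac{d(d-5)}{10}-g .
\]
We call $\lfloor\eps\rfloor$ the \emph{level}. Thus the level of $Z$ is $G(d)-g$. The fractional part of $\eps$ is $0$, $\frac25$ or $\frac35$. A subscheme is \emph{degenerate} if it lies on some $S$. In that case $I_{Z/S}$ has degree $-d$, and $\eps(I_{Z/S})=\eps(Z)$.

\begin{lemma}\label{lem:surfacebound}
For every surface sheaf, $\eps(T(1))=\eps(T)\ge0$.
\end{lemma}
\begin{proof}
If $\ch T=(0,1,q,e)$, Riemann--Roch gives $\eps(T)=5(q^2/2+1/24-e)$, which is invariant under twists. The sheaf $T$ is tilt-stable for $\alpha\gg0$, and its walls are centered at $\beta=q$. A term defining a wall satisfies $0<c^\beta<1$ along it. It therefore has nonzero rank, and the wall has diameter at most one. Now apply \eqref{eq:BMT} at $(\alpha,\beta)=(\frac12,q)$.
\end{proof}

\begin{proposition}\label{prop:genus}
Every one-dimensional subscheme of degree $d$ has genus at most $G(d)$. A nondegenerate curve has level at least one if $d\ge10$, and at least two if $d\ge12$.
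\end{proposition}
\begin{proof}
We use induction on $d$. Passing to the largest curve in a subscheme can only raise the genus. By Lemma~\ref{lem:surfacebound} it is enough to treat a nondegenerate curve $D$.

Suppose that $I_D$ is tilt-semistable at the top of the numerical wall $B=B_0$. Then \eqref{eq:BMT} gives $g\le1-d+\frac23B_0d$, that is,
\begin{equation}\label{eq:bound1}
\eps(D)\ge\frac d2\bigl(\sqrt{d/5}-1\bigr)^2\quad(d\le20),\qquad
\eps(D)\ge\frac{d(d-5)}{30}\quad(d\ge20).
\end{equation}

Otherwise $I_D$ is destabilized at a wall with $B>B_0$. A subobject of $I_D$ in $\Coh^\beta(X)$ is a torsion-free sheaf. By Lemma~\ref{lem:walls}, the destabilizing subobject is $I_Z(-1)$ with $\dim Z\le1$ and $B=\frac12+\frac15(d-\deg Z)$. It maps to $I_D$ by multiplication by the equation $f$ of some $S$. Let $D''=D\cap S$, and let $D'$ have ideal $(I_D:f)\supset I_Z$. Then
\[
0\longrightarrow\OO_{D'}(-1)\longrightarrow\OO_D\longrightarrow\OO_{D''}\longrightarrow0 .
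\]
Since $D\not\subset S$, the degrees satisfy $1\le d'\le\deg Z$ and $d''\ge5B-\frac52>5$. The sequence gives
\[
\eps(D)=\eps(D')+\eps(D'')+\frac{d'(d''-5)}5 ,
\]
which is nonnegative by induction. If $d\ge10$, then $d''\ge9$. A line has $\eps=\frac35$, so
\begin{equation}\label{eq:bound2}
\eps(D)\ge\frac{d-3}5\quad(d'=1),\qquad\eps(D)\ge\frac{2(d-7)}5\quad(d'\ge2).
\end{equation}
All bounds in \eqref{eq:bound1} and \eqref{eq:bound2} exceed $\frac35$ for $d\ge10$ and exceed $\frac85$ for $d\ge12$. This proves the second assertion.
\end{proof}

In particular, all members of $\cH_d$ are curves.

\begin{lemma}\label{lem:special}
A curve $D$ of degree at most nine has $H^1(\OO_D(1))=0$. For $d\ge5$, every curve of level zero is degenerate. A nondegenerate curve of level one and degree $d\ge5$ either has $6\le d\le9$, or has degree eleven and contains a member of $\cH_{10}$.
\end{lemma}
\begin{proof}
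Let $d\le11$ and $H^1(\OO_D(1))\ne0$. A nonzero map $\OO_D(1)\to\omega_D$ has image $\OO_{D_0}(1)$ for a curve $D_0\subset D$, and this image lies in $\omega_{D_0}$. Hence $d_0\le2g_0-2$, or equivalently $\eps(D_0)\le d_0(d_0-10)/10$. So $D_0$ has degree ten or eleven and level zero.

We have $\chi(I_D(1))=g-d+6$. Thus a nondegenerate curve with $g\ge d-5$ has $H^1(\OO_D(1))\ne0$. This inequality holds in level zero for $5\le d\le9$, and in level one for $d=5,10,11$. The first paragraph settles these cases, and Proposition~\ref{prop:genus} settles the larger degrees.
\end{proof}

\section{Sheaves on hyperplane sections}\label{sec:sheaves}
We recall some facts from \cite{Orlov,Faenzi,Sanna}. Let $V=\Sym^4\CC^2$, with its invariant symmetric form $\langle\ ,\ \rangle$. Then $X\subset\Gr(2,V)$ consists of the planes isotropic for all the skew forms $\langle\xi v,v'\rangle$, $\xi\in\fsl$. The tautological bundles $\cU,\cQ$ and their twists have no $H^1$ or $H^2$. The collection
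\begin{equation}\label{eq:collection}
\OO_X(-1),\quad\cU,\quad\cQ^\vee,\quad\OO_X
\end{equation}
is full, strong and exceptional. One has $\Hom(\cU,\cQ^\vee)=\fsl$, and evaluation gives
\begin{equation}\label{eq:mutation}
0\longrightarrow\cQ(-1)\longrightarrow\fsl\otimes\cU\longrightarrow\cQ^\vee\longrightarrow0 .
\end{equation}
The Hilbert scheme of lines is $\PP^2$, and their normal bundles are $\OO^2$ or $\OO(1)\oplus\OO(-1)$. Nonzero maps $\cU\to\cQ^\vee$ and $\OO_X(-1)\to\cU$ are injective. Their cokernels are exactly the ideals of lines and of conics, respectively.

Two consequences will be used often. First, a sheaf with a two-term resolution by sums of members of \eqref{eq:collection} has $\Ext^2(F,F)=0$. Second, the category
\[
\Ku=\{F:H^\bullet(F)=H^\bullet(F(-1))=0\}=\langle\cU,\cQ^\vee\rangle
\]
is the derived category of the $3$-Kronecker quiver. Each of its indecomposable objects is therefore a shift of a complex $[\cU^x\to(\cQ^\vee)^y]$ in degrees $-1,0$. For an object $F$ of class $y[\cQ^\vee]-x[\cU]$ with $c_1(F)=cH$, we have
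\begin{equation}\label{eq:xy}
x=\rk F+3c,\qquad y=\rk F+2c .
\end{equation}

\begin{remark}
For a line $L$ we have $h^0(I_L(1))=5>4=h^0(N_L^\vee(1))$, so some hyperplane section is singular along $L$. Thus the normality of all hyperplane sections, stated in \cite[Lemma~3.2]{APR} and quoted in \cite{Fu}, does not hold on $V_5$. We use only integrality, and our arguments include $d=5$.
\end{remark}

Let $\cN_{a,\ell}$ be the moduli space of Cohen--Macaulay surface sheaves of degree $a$ and level $\ell$. It is open in a moduli space of stable sheaves on $X$. Since $\chi(T,T)=-5$ and $\Ext^3(T,T)=0$, all its components have dimension at least six.

For such a sheaf put $T^\vee=\mathcal Hom_S(T,\OO_S)=R\mathcal Hom_X(T,\OO_X(-1))[1]$. Then $H^i(T)^*=H^{2-i}(T^\vee(-1))$. Twisting and duality give $\cN_{a,\ell}\simeq\cN_{a+5,\ell}\simeq\cN_{-a,\ell}$. A nonzero section of $T$ identifies $T^\vee$ with $I_{D/S}$, where $D$ is empty or is a curve of degree $a$ and level $\ell$. It gives a sequence
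\begin{equation}\label{eq:section}
0\longrightarrow\OO_S\longrightarrow T\longrightarrow\omega_D(1)\longrightarrow0 .
\end{equation}
Hence $H^0(T)=0$ for $a<0$, and $H^2(T)=0$ for $a>-5$.

\subsection{Level zero}
The classification in the next proof agrees with \cite[Theorem~1.2]{Vas}.

\begin{proposition}\label{prop:level0}
$\cN_{a,0}$ is irreducible of dimension six, and its general member has smooth support. Every $T\in\cN_{a,0}$ is locally generated by two elements and satisfies $\Ext^2(T,T)=H^1(T)=0$. It is globally generated if $a\ge0$ and $a\ne1$. The sheaves that fail to be invertible along a curve of their support form a set of dimension at most four.
\end{proposition}
\begin{proof}
For $a=0,1,2$ we have $\chi(T)>0$, so $T$ has a section. Then $T^\vee$ is $\OO_S$, the ideal of a line on $S$, or the ideal of a conic on $S$. It is accordingly the cokernel of an injection
\[
\OO_X(-1)\to\OO_X,\qquad\OO_X(-1)\oplus\cU\to\cQ^\vee,\qquad\text{or}\qquad\OO_X(-1)^2\to\cU .
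\]
These families are irreducible of dimension at most six, and they occur on smooth $S$. The resolutions and duality give both vanishings. Lines and conics are local complete intersections, so $T$ and $T^\vee$ are locally presented by square matrices of size at most two.

For $a=0,2,3,4,6$, twisting or dualizing the resolutions shows that $T$ is a quotient of $\OO_X$, $\OO_X^2$, $\cU^\vee$, $\bigwedge^2\cQ$, $\OO_X(1)\oplus\cU^\vee$, respectively. This proves global generation.

If the ideal of a line $L\subset S$ is not invertible at $p$, then $p\in L\cap\Sing S$. In the conic case, noninvertibility means that the pencil of sections of $\cU^\vee$ vanishes at $p$. In both cases the pairs $(p,T)$ depend on at most $3+2$ parameters, which proves the last assertion.
\end{proof}

\subsection{Level one}
\begin{lemma}\label{lem:H1}
If $T\in\cN_{a,1}$ and $a\ge0$, then $H^1(T)=0$. For $a=0,1$ the sheaf $T$ is acyclic.
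\end{lemma}
\begin{proof}
For $a=0,1$ we have $\chi(T)=0$, and a section would force level zero. For $a=2,3,4$ there is a section, whose curve $D$ has $\chi(\OO_D)=2$. By \eqref{eq:section}, $H^1(T)^*=H^0(\OO_D(-1))$. A nonzero element of this space gives a sequence $0\to\OO_{D'}(1)\to\OO_D\to\OO_{D''}\to0$ with $D'$ a curve and $D''\ne\varnothing$. Nonempty subschemes of degree at most four have $\chi\ge1$ by Proposition~\ref{prop:genus}. So $\chi(\OO_D)\ge3$, a contradiction.

For $a\ge5$, restrict $T$ to a general hyperplane section of $S$, an integral curve with trivial dualizing sheaf. The restriction is torsion-free of rank one with $\chi=a>0$, so it has no $H^1$. Thus $H^1(T(-1))\to H^1(T)$ is surjective, and induction applies.
\end{proof}

\begin{proposition}\label{prop:level1}
$\cN_{a,1}$ has pure dimension six. It has two irreducible components if $a\equiv\pm1\pmod5$, and one otherwise. If $5\mid a$, its members satisfy $\Ext^2(T,T)=0$.
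\end{proposition}
\begin{proof}
It suffices to treat $a=0,2,1$. On a smooth $S$, let $h,e_1,\dots,e_4$ be the usual basis of the Picard group.

\emph{Degree zero.} Both $T$ and $T^\vee$ are acyclic, so $T\in\Ku$. By \eqref{eq:xy}, $T$ is the cokernel of an injection $\cU^3\to(\cQ^\vee)^2$. This gives irreducibility and $\Ext^2(T,T)=0$. An example is $\OO_S(e_1-e_2)$.

\emph{Degree two.} Here $T^\vee=I_{D/S}$ with $\deg D=2$ and $\chi(\OO_D)=2$. Either $D$ is a pair of disjoint lines, or it is a double line defined by a surjection $N_L^\vee\to\OO_L$. The first family is irreducible of dimension four, and the second has dimension at most three. Each $D$ spans a $\PP^3$, so $S$ varies in a $\PP^2$. Only the first family is large enough to give a component.

\emph{Degree one.} The sheaf $T$ is acyclic, and $H^\bullet(T(-1))=\CC[-1]$. So $R\Hom(T,\OO_X(-1))=\CC[-2]$. The nonsplit triangle $\OO_X(-1)[1]\to K\to T$ defines an indecomposable object $K\in\Ku$. By \eqref{eq:xy} there is an exact sequence
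\[
0\longrightarrow\OO_X(-1)\xrightarrow{\ \mu\ }\cU^5\xrightarrow{\ \psi\ }(\cQ^\vee)^3\longrightarrow T\longrightarrow0 .
\]
The entries of $\mu$ span the annihilator in $H^0(\cU^\vee)=V^*$ of a subspace $P\subset V$ of dimension $j\le4$. Since $T$ has projective dimension one, $\mu$ vanishes nowhere. Equivalently, $P$ contains no plane belonging to $X$.

Write $\coker\mu=\mathcal R\oplus\cU^j$, where $\mathcal R=\coker(\OO_X(-1)\to\cU^{5-j})$ has rank $9-2j$. By \eqref{eq:mutation}, the kernel of $\fsl\otimes V^*\to H^0(\cQ^\vee(1))$ is $H^0(\cQ)=V$. Its embedding is equivariant, so up to a scalar it is given by the action of $\fsl$. It follows that
\[
\Hom(\mathcal R,\cQ^\vee)\simeq P':=(\fsl P)^\perp\subset V .
\]
As $\mathcal R$ embeds in $(\cQ^\vee)^3$, we have $3\dim P'\ge9-2j$. Note also that a nonzero $v\in V$ has a stabilizer of dimension at most one in $\fsl$. So $(\fsl v)^\perp$ has dimension at most three, and it contains $v$.

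Suppose $j\ge3$, and take $0\ne v\in P'$. Then $P=(\fsl v)^\perp$, and any plane in $P$ through $v$ belongs to $X$. This is impossible. Suppose $j=2$, so that $\dim P'\ge2$. Since $P\notin X$, we have $P\cap P'=0$. The planes joining a vector of $P$ to a vector of $P'$ then give a quadric surface in $X$. This is impossible too, because surfaces in $X$ have degree divisible by five.

If $j=0$, then $P'=V$. If $j=1$, then $\dim P'=3$, and $P$ is the kernel of a nonzero element of $\fsl$. Every such element has a one-dimensional kernel, so these $P$ form an irreducible family. In each of the two cases, the pairs $(\mu,\psi)$ lie in an open subset of a vector bundle over an irreducible base. Thus $\cN_{1,1}$ has at most two components.

Over the smooth members of $|H|$, the space $\cN_{1,1}$ is open in the relative Picard scheme, so it has dimension six. There the divisibility of $c_1(T)+H$ by two in $\operatorname{Pic}S$ is a locally constant condition. The classes $2h-H$ and $e_1+e_2-e_3$ both have degree one and square $-3$, hence level one. The first satisfies the condition and the second does not. So there are exactly two components, both of dimension six.
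\end{proof}

\section{The corrected factors and the stable locus}\label{sec:stable}
For a curve $D$ of degree $d$ we have $\Ext^3(I_D,I_D)=0$ and $\chi(I_D,I_D)=1-2d$. Every component of the moduli space through $I_D$ therefore has dimension at least $2d$. Where the dimension equals $2d$, the space is a local complete intersection.

\subsection{Degenerate curves}
Let $d\ge5$ and $\ell\le1$, and put $g=G(d)-\ell$. A pair $D\subset S$ with $D$ of degree $d$ and level $\ell$ is given by $T=I_{D/S}\in\cN_{-d,\ell}$ and a point of $\PP H^0(T^\vee)$. By Section~\ref{sec:sheaves}, $T^\vee$ has no higher cohomology, and $h^0(T^\vee)=d+g$. So these pairs form an \'etale locally trivial projective bundle over $\cN_{-d,\ell}$, of total dimension
\begin{equation}\label{eq:dim}
d+g+5 .
\end{equation}
The curve determines $S$ unless $(d,\ell)=(5,0)$, in which case it is the base locus of a pencil.

\begin{lemma}\label{lem:obstruction}
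Let $D\subset S=\{f=0\}$ be as above, with $\ell=0$ or $5\mid d$. Then composition with $f$ is an injection $\Ext^2(I_D,I_D)\to H^2(I_D(1))$, and $I_D$ is unobstructed.
\end{lemma}
\begin{proof}
Use $0\to\OO_X(-1)\xrightarrow{f}I_D\to T\to0$. The groups $\Ext^2(T,T)$ and $\Ext^2(T,\OO_X(-1))=H^1(T^\vee)$ vanish. Hence $\Ext^2(T,I_D)=0$, which gives the injectivity.

Moreover $H^1(I_D(1))=H^1(T(1))=H^1(T^\vee(-2))^*$ vanishes, by Proposition~\ref{prop:level0} or Lemma~\ref{lem:H1}. So $f$ extends to every infinitesimal deformation of $I_D$. Obstruction classes commute with morphisms of families, and $\OO_X(-1)$ is unobstructed. Every obstruction class for $I_D$ thus composes to zero with $f$, and so vanishes.
\end{proof}

With Lemma~\ref{lem:special} and Proposition~\ref{prop:level0}, this proves the assertions on $\cH_d$ in Theorem~\ref{thm:A}(i). The members of $\cH_{5k}$ are the complete intersections of type $(1,k)$.

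Theorem~\ref{thm:C}(ii) also follows. Propositions~\ref{prop:points} and~\ref{prop:genus} give $m\le G(d)$, and a given $m$ is realized by adding $G(d)-m$ isolated points to a member of $\cH_d$.

\subsection{The components of the stable locus}
By Proposition~\ref{prop:points}, the stable locus $M_d^s$ parametrizes the curves of level one, and $C_d$ maps bijectively onto its complement.

\begin{proposition}\label{prop:stable}
$M_d^s$ has pure dimension $2d$ for $d\le9$ and $d+G(d)+4$ for $d\ge10$. It has three components for $d=11$, two for $d\equiv\pm1\pmod5$ with $d\ne9,11$, and one otherwise. It is reduced for $d\le9$ and smooth for $5\mid d$.
\end{proposition}
\begin{proof}
If $d=5$, $d=10$ or $d\ge12$, all the curves are degenerate. Then Proposition~\ref{prop:level1}, formula \eqref{eq:dim} and Lemma~\ref{lem:obstruction} give the result. For $6\le d\le9$ we have $g=d-6$. The degenerate curves then form a nonempty family of dimension $2d-1$, which is too small to contain a component. For $d=11$ they form two irreducible families of dimension $22$. It remains to classify the nondegenerate curves $D$ in these five degrees.

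\emph{Step 1: a complete intersection and a line.}
Suppose $6\le d\le9$ and $h^0(\OO_D)>1$. A nonzero nonunit of $H^0(\OO_D)$ gives $0\to\OO_{D'}\to\OO_D\to\OO_{D''}\to0$ with $d',d''\ge1$. So $d-6\le G(d')+G(d'')-1$. The values $G(1),\dots,G(8)$ are $0,0,0,0,1,1,2,3$. Hence $d=6$, and $D$ contains a member of $\cH_5$.

In this case, and in the case $d=11$ of Lemma~\ref{lem:special}, $D$ contains a complete intersection $E$ of type $(1,k)$, with $k=1$ and $k=2$ respectively. The sheaf $I_E/I_D$ is pure of degree one, and its Euler characteristic shows that it is $\OO_L(1-k)$ for a line $L$.

If $L\subset E$, the pair $(L,E)$ depends on $8$, respectively $18$, parameters. The surjection from $I_E|_L=\OO_L(-1)\oplus\OO_L(-k)$ adds $3$, respectively $2$. Both totals are less than $2d$. If $L\not\subset E$, then $D=E\cup L$, and $E\cap L$ has length $k-1$. For $k=1$ we obtain a smooth irreducible open family of dimension $12$. For $k=2$ we choose $L$, then $S\not\supset L$, then $E\in|\OO_S(2)|$ through $L\cap S$. This is an irreducible family of dimension $2+6+14=22$. The case $d=11$ is now complete.

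\emph{Step 2: the case $6\le d\le9$ and $h^0(\OO_D)=1$.}
By Lemma~\ref{lem:special}, $I_D(1)$ is acyclic. Also $H^\bullet(I_D)=\CC^g[-2]$. Hence the universal extension
\[
0\longrightarrow\OO_X(-1)^g\longrightarrow K\longrightarrow I_D(1)\longrightarrow0
\]
is a torsion-free sheaf in $\Ku$, of rank $g+1\le4$, with $c_1(K(1))=2H$. Since $h^0(I_D(2))\ge16-d>0$, the sheaf $K(1)$ is generically generated by its sections. Moreover $\Hom(K(1),\OO_X)=H^3(K(-1))^*=0$. Every nonzero summand of $K(1)$ therefore has $c_1\ge H$.

So either $K$ is indecomposable, or it is a sum of two indecomposables $K_i$ with $c_1(K_i(1))=H$. By \eqref{eq:xy} and \eqref{eq:mutation}, such a $K_i$ is $I_L$, $\cU$ or $\cQ(-1)$, according as its rank is one, two or three. Applying \eqref{eq:xy} to $K$ as well, we find the following possibilities:
\[
\begin{array}{c|l|l}
d&\text{general type}&\text{special type}\\ \hline
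6&\coker(\cU^4\hookrightarrow(\cQ^\vee)^3)&\\
7&\coker(\cU^2\hookrightarrow(\cQ^\vee)^2)&\\
8&\cQ^\vee&I_L\oplus\cU\\
9&\cU^2&I_L\oplus\cQ(-1)
\end{array}
\]
The special types deform to the general ones, by scaling the extensions $0\to\cU\to\cQ^\vee\to I_L\to0$ and $0\to\cQ(-1)\to\cU^2\to I_L\to0$. The second is the quotient of \eqref{eq:mutation} by a copy of $\cU$. Since $H^1(K(1))=0$, the map from $\OO_X(-1)^g$ deforms with $K$.

Thus $I_D(1)$ is a limit of cokernels of injections
\[
\cU^4\to(\cQ^\vee)^3,\qquad\OO_X(-1)\oplus\cU^2\to(\cQ^\vee)^2,\qquad\OO_X(-1)^2\to\cQ^\vee,\qquad\OO_X(-1)^3\to\cU^2,
\]
for $d=6,7,8,9$ respectively. Each of these families is irreducible, and $\Ext^2$ vanishes on it. For $d=7,8,9$ it does occur, since $M_d^s\ne\varnothing$. For $d=6$ it occurs because a general member of $|2h|$ on a smooth $S$ is a smooth rational sextic, and $h^0(\OO_D)=1$ is an open condition.

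We conclude that for $6\le d\le9$ the space $M_d^s$ has pure dimension $2d$ and is generically smooth. Being a local complete intersection, it is reduced.
\end{proof}

\section{The local equations}\label{sec:local}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\cI_0=I_E\oplus\OO_p[-1]$. Its automorphism group modulo scalars is $\mathbb G_m$. By \cite[Theorems~4.12 and~4.16]{AHR}, $\widehat\OO_{M_d,c}$ is the ring of invariants of an equivariant miniversal ring $A$ of $\cI_0$. The tangent space is
\[
T_cC_d\oplus\Hom(I_E,\OO_p)\oplus\Ext^2(\OO_p,I_E).
\]
The last two summands have dimensions $n+1$ and $n$. Write their coordinates as a row $u$ of weight $1$ and a column $w$ of weight $-1$. The fixed locus parametrizes deformations of the two summands, so its ring is the regular ring $S_c$. Hence
\[
A=\mathscr R/J,\qquad\mathscr R=S_c[[u,w]],\qquad J\subset(u,w)\cap\fm^2 .
\]
If $n=0$, the invariant ring is $S_c$ and there is nothing more to prove. Assume $n\ge1$.

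Represent the two summands of $\cI_0$ by bounded complexes of sums of members of \eqref{eq:collection}. The versal family $\cI$ is an equivariant deformation of the differential of their direct sum. Lifting this differential to $\mathscr R$ and squaring gives the universal obstruction
\[
o\in\Ext^2(\cI_0,\cI_0)\otimes J/\fm J .
\]
This construction commutes with completion at $p$ and with $R\Hom(\OO_X(-1),-)$, and it is invariant under homotopy equivalence. By miniversality, the coefficients of $o$ span $J/\fm J$. We compute them.

\emph{Step 1: a normal form at the point.}
Over $\widehat A=A[[x_1,x_2,x_3]]$, the family $\cI$ is represented by a minimal equivariant free complex in degrees $-2,\dots,1$. We claim that it can be written as
\begin{equation}\label{eq:normalform}
\widehat A\xrightarrow{\left(\begin{smallmatrix}x\\ w\end{smallmatrix}\right)}
\widehat A^3\oplus\widehat A^n
\xrightarrow{\left(\begin{smallmatrix}\kappa&\gamma\\ \delta&\Phi\end{smallmatrix}\right)}
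\widehat A^3\oplus\widehat A^{n+1}
\xrightarrow{(x^t\ \ u)}\widehat A,
\qquad\Phi\equiv\phi\pmod{u,w},
\end{equation}
where $x=(x_1,x_2,x_3)^t$.

First choose bases so that, modulo $(u,w)$, the complex is the sum of the Koszul complex of $x$ and the complex $\phi$. Call the outer maps $\binom{y}{\tilde w}$ and $(y'\ \tilde u)$. By weights, $\tilde w=Nw$ and $\tilde u=uN'$ for matrices $N,N'$ of weight zero. These matrices are invertible, because the two cross tangent spaces are computed locally at $p$.

The entries of $y-x$ and $y'-x^t$ have weight zero and lie in $(u,w)$. So they lie in $(u)(w)=(\tilde u)(\tilde w)$. Elementary changes of basis now make $y=x$ and $y'=x^t$. Further elementary changes subtract multiples of the $x_i$ from $\tilde w$ and $\tilde u$, and make them independent of $x$. All these changes are equivariant and are trivial modulo $(u,w)$. Taking lifts of the resulting $\tilde u,\tilde w$ as new coordinates proves the claim.

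\emph{Step 2: the local obstructions.}
Lift the matrices of \eqref{eq:normalform} equivariantly to $\mathscr R[[x]]$, and write $\Phi=\Phi_0+\sum\Phi_ix_i+\cdots$. Three blocks of the square of the differential are
\[
x^t\gamma+u\Phi,\qquad\delta x+\Phi w,\qquad x^t\kappa+u\delta .
\]
Their coefficients lie in $J$. Their constant terms $u\Phi_0$, $\Phi_0w$ and $u\delta(0)$ are the components of $o$ in
\[
\Ext^1(I_E,\OO_p),\qquad\Ext^3(\OO_p,I_E),\qquad\Ext^2(\OO_p,\OO_p).
\]
Multiplying the second block by $u$ gives a series with coefficients in $\fm J$. Its linear terms show that
\[
(u\delta(0))_i\equiv-u\Phi_iw\pmod{\fm J}.
\]

\emph{Step 3: the global obstruction.}
The remaining component of $o$ lies in $\Ext^2(I_E,I_E)$. This space injects into $H^2(I_E(1))=H^1(\OO_E(1))$ by Lemma~\ref{lem:obstruction}. For $d\le9$ it vanishes by Lemma~\ref{lem:special}.

Let $d\ge10$. Then $H^0(I_E(1))=\CC f$ and $H^1(I_E(1))=0$. A minimal equivariant model of $R\Gamma(\cI(1))$ therefore has the form
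\[
A\xrightarrow{\ u\tau\ }A\xrightarrow{\ \lambda w\ }A\otimes H^2(I_E(1))
\]
in degrees $0,1,2$, with $\tau$ and $\lambda$ of weight zero. The obstruction to lifting this complex is $\lambda wu\tau$. It is the composite of the remaining component of $o$ with $f$. By the injectivity just quoted and Nakayama's lemma,
\begin{equation}\label{eq:J}
J=\bigl(u\Phi_0,\ \Phi_0w,\ u\Phi_iw\ (1\le i\le3),\ \lambda wu\tau\bigr).
\end{equation}

To first order, $\lambda w$ is the Yoneda map $\Ext^2(\OO_p,I_E)\to H^2(I_E(1))$. By Serre duality this is the transpose of evaluation of $H^0(\omega_E(-1))$ at $p$. Modulo $(w)$, the differential of $\cI$ is block triangular, with diagonal blocks defined over $S_c$. So $\cI$ becomes the shifted cone of a map from the universal ideal to the universal point sheaf. By \eqref{eq:normalform} this map sends the generators to the entries of $u$, and its value on the hyperplane equation is $u\tau$, up to a unit. An element of weight one in $(w)$ lies in $(u)^2(w)$, so $\tau$ can be chosen as stated.

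Finally, the invariant ring of $\mathscr R$ is $S_c[[\bq]]/I_2(\bq)$, where $\bq=wu$. Taking the weight-zero part of \eqref{eq:J} gives the theorem.
\end{proof}

The morphism $C_d\to M_d$ is proper and injective. By Theorem~\ref{thm:B} it is surjective on completed local rings, so it is a closed immersion. It is a local isomorphism wherever $p\notin E$, so its image is a component. With Proposition~\ref{prop:stable}, this completes Theorem~\ref{thm:A}(i) and~(ii).

From now on $\fn\subset\fm\subset\widehat\OO_{M_d,c}$ denote the ideal of $C_d$ and the maximal ideal. Since $\phi_0(c)=0$, Theorem~\ref{thm:B} identifies the dual of $\fn/\fm\fn$ with
\begin{equation}\label{eq:Lambda}
\Lambda_c=\bigl\{\bq:\ \tr(\phi_i(c)\bq)=0\ (1\le i\le3),\quad\lambda(c)\,\bq\,\tau(c)=0\bigr\}.
\end{equation}

\section{The reduced cases}\label{sec:reduced}
\subsection{Degrees divisible by five}
\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(iv)}]
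Let $d=5k\ge10$. The stable locus is smooth, and so is $M_d$ at pairs with $p\notin E$. Let $p\in E=\{f=f_k=0\}$, where $f$ is linear. Then $n=1$, $\phi=(-f_k,f)^t$, $\bq=(q_1,q_2)$, and $\tau\equiv(1,0)^t$ modulo $\bq$.

The sheaf $\omega_E(-1)=\OO_E(k-2)$ is globally generated, so $\lambda$ has a unit entry. The last equations of Theorem~\ref{thm:B} reduce to $\bq\tau=0$, which expresses $q_1$ as a multiple of $q_2^2$. Put $t=q_2$. The other equations generate an ideal $(tz_1,\dots,tz_5)$ of $S_c[[t]]$, where
\[
(z_1,\dots,z_5)\equiv\bigl(f_k(p),f(p),\partial_1f(p),\partial_2f(p),\partial_3f(p)\bigr)\pmod t .
\]
These five functions have independent differentials on $C_d$, since $H$ is very ample and $f,f_k$ vary freely. This gives the stated local ring. Its branches are $C_d=\{t=0\}$ and $R_d=\{z_1=\dots=z_5=0\}$, and all the assertions follow. In particular $M_d$ is reduced.
\end{proof}

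\subsection{Degrees at most nine}
Let $5\le d\le9$ and $\Sigma_d=\{(p,E)\in C_d:p\in\Sing E\}$. If $n=1$, then \eqref{eq:Lambda} is nonzero exactly when the two equations of $E$ have dependent differentials. If $n=2$, it is always nonzero, and $E$ is singular at $p$. So the support of the ideal of $C_d$ meets $C_d$ exactly in $\Sigma_d$.

\begin{lemma}\label{lem:Sigma}
$\dim\Sigma_d\le2d-1$.
\end{lemma}
\begin{proof}
For $d=5$, choose $p$, a hyperplane section singular at $p$, and a pencil through $p$ containing it. This gives $3+2+4$ parameters.

For $d\ge6$, project to $T=I_{E/S}\in\cN_{-d,0}$. The curves over $T$ form a projective space of dimension $2d-6$, so each fiber of $\Sigma_d$ has dimension at most $2d-5$. Suppose $T$ is invertible outside a finite set. Since $T^\vee$ is globally generated, Bertini's theorem shows that the general curve has finitely many singular points. The fiber then has dimension at most $2d-6$.

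If $S$ is smooth, the fiber has dimension at most $2d-7$. Indeed, for $d\ge7$ the line bundle $T^\vee(-1)$ is globally generated, so $T^\vee$ is very ample. For $d=6$, the bundle $T^\vee=\OO_S(H+L)$ is the pullback of the very ample anticanonical bundle of the surface obtained by contracting $L$. A singularity then imposes three conditions at a point off $L$, and two at a point of $L$.

By Proposition~\ref{prop:level0}, these three bounds are needed over sets of dimension at most $4$, $5$ and $6$, respectively.
\end{proof}

We next regard all matrices in Theorem~\ref{thm:B} as variables, and apply the Kempf--Weyman technique \cite{Weyman}.

\begin{lemma}\label{lem:CM}
Let $n\in\{1,2\}$ and $P=\CC[\Phi_0,\dots,\Phi_3,\bq]$. Let $\fn_n$ be the ideal generated by $\bq$ in
\[
P\big/\bigl(I_2(\bq),\ \Phi_0\bq,\ \bq\Phi_0,\ \tr(\Phi_i\bq)\ (1\le i\le3)\bigr).
\]
Then $\fn_n$ is a Cohen--Macaulay $P$-module of codimension $n(n+1)+3$.
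\end{lemma}
\begin{proof}
Let $Y=\PP^n\times\PP^{n-1}$ have coordinates $([u],[w])$, and put $\cL=\OO(1,1)$. Let $W_0\subset Y\times\Spec P$ be the vector bundle over $Y$ defined by
\[
u\Phi_0=0,\qquad\Phi_0w=0,\qquad\bq\in\CC\,wu .
\]
Let $W\subset W_0$ be the subbundle cut out by the three sections $u\Phi_iw$ of $\cL$. Then $\dim P-\dim W=n(n+1)+3$. We show that
\begin{equation}\label{eq:pushforward}
\fn_n\simeq H^0(W,\cL).
\end{equation}

Apart from the free variables $\Phi_1,\Phi_2,\Phi_3$, the direct image of $\cL^j$ from $W_0$ to $Y$ is $\bigoplus_{l\ge0,\,m\ge j}\mathcal E_{l,m}$. For $n=2$,
\[
\mathcal E_{l,m}=\Sym^l(T_{\PP^2}(-1))(m)\boxtimes\OO_{\PP^1}(l+m).
\]
For $n=1$ only $\mathcal E_{0,m}=\OO_{\PP^1}(m)$ occurs. Symmetric powers of the Euler sequence show that $\mathcal E_{l,m}$ has no higher cohomology for $m\ge-1$, and no cohomology above degree one for $m=-2$. Hence the Koszul resolution
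\[
0\to\cL^{-2}\to(\cL^{-1})^{\oplus3}\to\OO_{W_0}^{\oplus3}\to\cL\to\cL|_W\to0
\]
gives $H^{>0}(W,\cL)=0$ and
\begin{equation}\label{eq:coker}
H^0(W,\cL)=\coker\bigl(H^0(W_0,\OO)^{\oplus3}\to H^0(W_0,\cL)\bigr).
\end{equation}

For $m\ge0$, the space $H^0(\mathcal E_{l,m})$ is an irreducible representation of $\mathrm{GL}_{n+1}\times\mathrm{GL}_n$ by Borel--Weil. Polynomials of bidegree $(l,m)$ in $(\Phi_0,\bq)$ do not all vanish on $W_0$. So the map
\[
P/(I_2(\bq),\Phi_0\bq,\bq\Phi_0)\longrightarrow H^0(W_0,\OO)
\]
is surjective. Its source is the weight-zero part of $\CC[\Phi_0,\dots,\Phi_3,u,w]/(u\Phi_0,\Phi_0w)$. That ring is reduced, because the scheme of complexes is reduced \cite{DS}. An element of positive degree in $\bq$ vanishes where $u=0$ or $w=0$. If it also vanishes on $W_0$, it is therefore zero. This identifies $H^0(W_0,\cL)$ with the ideal $(\bq)$ of the source, and $u\Phi_iw$ with $\tr(\Phi_i\bq)$. Now \eqref{eq:coker} proves \eqref{eq:pushforward}.

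For $n=1$ we have $\omega_W\otimes\cL^{-1}=\cL$. For $n=2$ we have $\omega_W=\OO(-3,-2)\otimes\OO(1,2)\otimes\cL^4$, so $\omega_W\otimes\cL^{-1}=\cL\otimes\OO(0,2)$. The vanishing statements for $\mathcal E_{l,m}$ persist after twisting by $\OO(0,2)$. Thus $H^{>0}(W,\omega_W\otimes\cL^{-1})=0$ in both cases. By Grothendieck duality for the projective map $W\to\Spec P$, the module $\Ext^i_P(\fn_n,P)$ vanishes unless $i=n(n+1)+3$.
\end{proof}

\begin{proposition}\label{prop:reduced}
Let $d\le9$. At every $c\in\Sigma_d$, the ideal $\fn$ is a Cohen--Macaulay module of dimension $2d$. The space $M_d$ is reduced, and $R_d\cap C_d=\Sigma_d$ as sets.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:B} gives a homomorphism $P\to S_c[[\bq]]$. The entries of $\bq$ form a regular sequence in both rings, so $\fn\simeq\fn_n\otimes_PS_c[[\bq]]$. By Proposition~\ref{prop:stable} and Lemma~\ref{lem:Sigma}, its support has dimension at most $2d$. Its codimension in $\Spec S_c[[\bq]]$ is thus at least $n(n+1)+3$.

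A nonzero base change of a perfect module is perfect of the same grade, provided the grade does not drop \cite[Theorem~3.5]{BV}. So $\fn$ is Cohen--Macaulay of dimension $2d$. Since $\dim\Sigma_d<2d$, none of its associated points lies on $C_d$.

The nilradical of $\widehat\OO_{M_d,c}$ lies in $\fn$, because $C_d$ is smooth. It is supported on $C_d$, because $M_d^s$ is reduced. Hence it is zero. At points of $C_d\setminus\Sigma_d$ we have $\fn=0$. So $M_d$ is reduced, and the support of the ideal of $C_d$ is $R_d$.
\end{proof}

\section{Curves through a node}\label{sec:nodal}
\begin{lemma}\label{lem:node}
Let $d\ge7$ and $5\nmid d$. There is a point $c=(p,E)\in C_d$ with $n=2$ at which the equations $u\phi_i(c)w=0$, $1\le i\le3$, have exactly three solutions in $\PP^2\times\PP^1$. If $d\ge11$, it can be chosen so that $\Lambda_c\ne0$ and $\Lambda_c$ contains no matrix of rank one.
\end{lemma}
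\begin{proof}
By an Euler characteristic count, a Lefschetz pencil on $X$ has $2\cdot7-4=10$ one-nodal members. Let $S$ be one of them, with node $p$. Its minimal resolution is the blow-up of four points of $\PP^2$, exactly three of them collinear \cite[Section~8.5]{Dolgachev}. The exceptional curve over one of the three maps to a line through $p$. A general line through the fourth point maps to a smooth conic through $p$. The ideals of these smooth curves are not invertible at $p$. Twisting and dualizing, we obtain a sheaf $T\in\cN_{-d,0}$ on $S$ that is not invertible at $p$.

In suitable formal coordinates, $T$ is presented at $p$ by $\left(\begin{smallmatrix}x_1&x_2\\x_2&x_3\end{smallmatrix}\right)$. A nonzero section of $T^\vee$, lifted locally to a row $(g_1,g_2)$, defines a curve $E$. Its ideal is an extension of $T$ by $\OO_X(-1)$, presented by
\[
\begin{pmatrix}x_1&x_2\\x_2&x_3\\g_1&g_2\end{pmatrix}.
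\]
The last generator is the equation of $S$. The sheaf $T^\vee(-1)$ is globally generated by Proposition~\ref{prop:level0}. Multiplying its sections by linear forms vanishing at $p$, we can arrange that $g_1,g_2$ vanish at $p$ and have any prescribed linear parts.

Substitute $(\xi^2,\xi\eta,\eta^2)$ for $(x_1,x_2,x_3)$, so that these linear parts become binary quadrics $\bar g_1,\bar g_2$. The equations $u\phi_i(c)w=0$ become
\[
(u_1\xi+u_2\eta)(w_1\xi+w_2\eta)+u_3(w_1\bar g_1+w_2\bar g_2)=0 .
\]
Every solution has $u_3\ne0$. The solutions correspond bijectively to the roots $[w]$ of
\[
w_1\bar g_1(w_2,-w_1)+w_2\bar g_2(w_2,-w_1).
\]
This can be any binary cubic, and we choose one with distinct roots.

Let $d\ge11$. Then $T^\vee(-2)$ has a section that is nonzero in the fiber at $p$. For $d\ge12$ this follows from global generation. For $d=11$, the cokernel in \eqref{eq:section} is a line bundle on a line, whereas $T^\vee(-2)$ needs two generators at $p$; so the section in \eqref{eq:section} is one of them. The surjection $T^\vee(-2)\to\omega_E(-1)$ is an isomorphism on fibers at $p$. Our section therefore gives a nonzero row $\lambda_0$ in the row space of $\lambda(c)$, independent of $g_1,g_2$. Choose the cubic so that $\lambda_0w\ne0$ at its roots.

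We have $\tau(c)=(0,0,1)^t$. A rank-one matrix $wu$ satisfying the trace equations comes from one of the three solutions, and then $\lambda_0wu\tau(c)\ne0$. So it is not in $\Lambda_c$. On the other hand, $\left(\begin{smallmatrix}0&1&0\\-1&0&0\end{smallmatrix}\right)\in\Lambda_c$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Let $c$ be as in Lemma~\ref{lem:node}.

Suppose $d=7,8,9$. The fiber of $W\to\Spec P$ over the image of $c$ has three points, so this map is finite there. Its base change to the complete ring $S_c[[\bq]]$ is a disjoint union of three local schemes. By \eqref{eq:pushforward}, $\fn$ is a direct sum of three nonzero modules. Each has dimension $2d$ by Proposition~\ref{prop:reduced}, so none is supported on $C_d$. Their supports are disjoint away from $C_d$, since a nonzero $\bq$ determines $([u],[w])$. Thus $R_d$ has at least three formal branches at $c$, and it is not normal. This completes (v).

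Suppose $d\ge11$ and $5\nmid d$. The graded ring $\bigoplus_{j\ge0}\fn^j/\fm\fn^j$ is a quotient of $\CC[\Lambda_c]/I_2(\bq)$. This ring is Artinian, because $\Lambda_c$ contains no matrix of rank one. By Nakayama's lemma, $\fn^j=0$ for large $j$. But $\fn\ne0$, since $\Lambda_c\ne0$. So $M_d$ is nonreduced. Together with Section~\ref{sec:reduced}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(iii)}]
If $5\nmid d$, take $c=(p,E)$ from Lemma~\ref{lem:node} and put $D=E$. If $5\mid d$, take $c$ in degree $d-1$ and put $D=E\sqcup L$ for a general line $L$. In both cases $I_D$ is unobstructed. Choose distinct points $p_2,\dots,p_{g(D)}$ outside $D$, and consider the closed point
\[
I_D[1]\oplus\OO_p\oplus\OO_{p_2}\oplus\dots\oplus\OO_{p_{g(D)}}
\]
of $M_\sigma(-v_d)$.

Since $\Ext^2(\OO_{p_i},I_D)=0$, the cross coordinate at $p_i$ occurs in no invariant monomial. The completed local ring is therefore a quotient of $S'[[\bq]]/I_2(\bq)$ by an ideal contained in $(\bq)$, where $S'$ is the regular ring of deformations of the summands. Let $\fn$ be the image of $(\bq)$. The quadratic part of the obstruction map is the Yoneda square. Hence $\fn/\fm\fn$ is dual to the kernel of
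\[
\Hom(I_D,\OO_p)\otimes\Ext^2(\OO_p,I_D)\longrightarrow\Ext^2(\OO_p,\OO_p)\oplus\Ext^2(I_D,I_D).
\]
For $D=E$ this kernel is $\Lambda_c$, by the same description applied to $M_d$.

Adding $L$ does not change the kernel. The first component is local at $p$. By Serre duality, the kernel of the second depends only on the germs at $p$ of the classes in
\[
\Ext^1(I_D,I_D(-2))=H^0\bigl(\mathcal Ext^1(I_D,I_D)(-2)\bigr),
\]
and these germs are the same for $D$ and $E$. As in the preceding proof, $\fn$ is nonzero and nilpotent.
\end{proof}

\section{Longer corrections}
We have not decided whether $M_\sigma(-v_d)$ is reduced for $7\le d\le10$. These spaces contain curves of level at least two and corrections in which several points collide, so Theorem~\ref{thm:B} does not describe all their strictly polystable points. For $d\ge11$ prime to five, we have also not classified the singularities of the individual components of $R_d$.

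\begin{thebibliography}{99}
\bibitem{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.
\bibitem{AHLH} J.~Alper, D.~Halpern-Leistner, and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023), 949--1038.
\bibitem{APR} M.~Altavilla, M.~Petkovi\'c, and F.~Rota, \emph{Moduli spaces on the Kuznetsov component of Fano threefolds of index~2}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~13.
\bibitem{BMT} A.~Bayer, E.~Macr\`i, and Y.~Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. \textbf{23} (2014), 117--163.
\bibitem{BV} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.
\bibitem{CKK} K.~Chung, J.~Kim, and J.-S.~Kim, \emph{Quartic curves in the quintic del Pezzo threefold}, arXiv:2505.09130.
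\bibitem{DS} C.~De Concini and E.~Strickland, \emph{On the variety of complexes}, Adv. Math. \textbf{41} (1981), 57--77.
\bibitem{DRS} V.~Di Gennaro, A.~Rapagnetta, and P.~Sabatino, \emph{On the genus of a curve in a projective $3$-fold}, arXiv:2601.17852.
\bibitem{Dolgachev} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.
\bibitem{Faenzi} D.~Faenzi, \emph{Bundles over the Fano threefold $V_5$}, Comm. Algebra \textbf{33} (2005), 3061--3080.
\bibitem{Fu} Z.~Fu, \emph{Point corrections and wall-crossing geometry on the quintic del Pezzo threefold}, arXiv:2610.39336.
\bibitem{JLMM} M.~Jardim, J.~Lo, A.~Maciocia, and C.~Martinez, \emph{Higher rank DT/PT wall-crossing in Bridgeland stability}, arXiv:2503.20008.
\bibitem{Li} C.~Li, \emph{Stability conditions on Fano threefolds of Picard number~1}, J. Eur. Math. Soc. \textbf{21} (2019), 709--726.
\bibitem{Liu} Z.~Liu, \emph{Castelnuovo bound for curves in projective 3-folds}, arXiv:2407.20161.
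\bibitem{MS} E.~Macr\`i and B.~Schmidt, \emph{Derived categories and the genus of space curves}, Algebr. Geom. \textbf{7} (2020), 153--191.
\bibitem{MN} S.~Mukai and H.~Nasu, \emph{Obstructions to deforming curves on a 3-fold, I: A generalization of Mumford's example and an application to Hom schemes}, J. Algebraic Geom. \textbf{18} (2009), 691--709.
\bibitem{Orlov} D.~O.~Orlov, \emph{Exceptional set of vector bundles on the variety $V_5$}, Moscow Univ. Math. Bull. \textbf{46} (1991), no.~5, 48--50.
\bibitem{PaT} M.~Pavel and T.~Tajakka, \emph{Projectivity of moduli spaces in the higher-rank DT/PT correspondence}, arXiv:2502.14530.
\bibitem{PT} D.~Piyaratne and Y.~Toda, \emph{Moduli of Bridgeland semistable objects on 3-folds and Donaldson--Thomas invariants}, J. Reine Angew. Math. \textbf{747} (2019), 175--219.
\bibitem{Sanna} G.~Sanna, \emph{Rational curves and instantons on the Fano threefold $Y_5$}, Ph.D. thesis, SISSA, 2014; arXiv:1411.7994.
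\bibitem{Schmidt} B.~Schmidt, \emph{Bridgeland stability on threefolds: some wall crossings}, J. Algebraic Geom. \textbf{29} (2020), 247--283.
\bibitem{Vas} D.~A.~Vassiliev, \emph{Rank two sheaves with maximal third Chern class on the Fano threefold of index 2 and degree 5}, arXiv:2608.26928.
\bibitem{Weyman} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge Univ. Press, 2003.
\end{thebibliography}
\end{document}
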